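\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NNN}{\mathbb{N}_{-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\witt}{\mathfrak{W}_{-1}^{\infty}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the Witt symmetry of $\mathfrak{gl}_N$-foams}
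\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qi, Robert, Sussan and Wagner proved that one half of the Witt algebra acts on the state spaces of $\gl_N$-webs. We give a short proof of their theorem, for all its parameters, with or without saddles. It rests on one formula: once a coloring is fixed, each operator is the sum of a vector field, a logarithmic derivative and a boundary term. The $\sll_2$-action and the $p$-DG structure follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov and Rozansky \cite{KR} found an action of the positive half of the Witt algebra on triply graded link homology. Qi, Robert, Sussan and Wagner \cite{QRSW} then showed that the Lie algebra $\witt$ of polynomial vector fields on a line acts on the state spaces built from the Robert--Wagner evaluation of foams \cite{RW}. Their theorem underlies the actions of $\sll_2$ and of $\witt$ on $\gl_N$-link homology \cite{QRSW2,GR1,GR2}.

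The generators of $\witt$ act by operators $\bL_n$, which are defined on basic foams and extended by the Leibniz rule. One has to show that they commute with the evaluation and that they satisfy the Witt relations. In \cite{QRSW} these are separate computations. The first sorts colored basic foams into twelve types, finds linear relations between the numbers of each type, and matches them with the operators. The second expands a commutator on each of six basic foams and compares coefficients. Both are to be repeated when saddles are allowed.

This note replaces the two computations by one formula. Fix a coloring $c$ of a foam $F\colon\Gamma_0\to\Gamma_1$, so that the decorations of $F$ become a polynomial in $X_1,\dots,X_N$. We show in Proposition~\ref{prop:formula} that $\bL_n$ acts on this polynomial as
\[
-\sum_i X_i^{n+1}\frac{\partial}{\partial X_i}
+\sum_{i<j}\frac{\chi(F_{ij}(c))}{2}\,\frac{X_i^{n+1}-X_j^{n+1}}{X_i-X_j}
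+\theta_n(\Gamma_1,c)-\theta_n(\Gamma_0,c).
\]
Here the $F_{ij}(c)$ are the bichrome surfaces, and $\theta_n$ is an explicit function of a colored web which contains all the parameters. If $F$ is closed, the boundary terms vanish and what remains is the quotient rule for the evaluation formula. For any $F$, the terms added to the vector field form a flat sequence, so the Witt relations hold without expanding any commutator on foams.

The result is Theorem~\ref{thm:main}, which contains \cite[Theorems 4.4 and 4.11]{QRSW}. The $\sll_2$-action and the $p$-DG structure are Propositions~\ref{prop:sl2} and~\ref{prop:pdg}. We take the definitions from \cite{QRSW} but use none of its results. The ideas that we borrow are credited in Section~\ref{sec:related}.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:top} recalls foams and state spaces, and computes the Euler characteristics of the bichrome surfaces of a basic foam.
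\item Section~\ref{sec:alg} recalls $\witt$ and flat sequences.
\item Section~\ref{sec:action} defines the operators, proves the formula and deduces the theorem and its consequences. It ends with a comparison with earlier work.
\end{itemize}

\section*{Conventions}
Let $\kk$ be a commutative ring, $\NNN=\{n\in\ZZ: n\ge -1\}$, and $\bar t=1-t$ for $t\in\kk$. Fix $N$ and call the elements of $\PP=\{1,\dots,N\}$ \emph{pigments}. We use the rings
\[
\kk_N=\kk[X_1,\dots,X_N]^{S_N}\ \subset\ K=\kk[X_1,\dots,X_N]\big[(X_i-X_j)^{-1}: i<j\big].
\]
We write $h_n(x,y)=\sum_{k+\ell=n}x^ky^\ell$, with $k,\ell\geq 0$, so that $h_{-1}=0$. Numbered references to \cite{QRSW} follow its arXiv version.

\section{Topological preliminaries}\label{sec:top}

\subsection{Webs and foams}
A \emph{web} is a closed oriented trivalent graph in $\RR^2$, possibly with circle components, whose edges have \emph{thicknesses} between $0$ and $N$. At each vertex, an edge of thickness $a+b$ splits into, or is merged from, two \emph{thin} edges of thicknesses $a$ and $b$. Looking along the orientation, one thin edge is on the \emph{left} and the other on the \emph{right}.

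A \emph{foam} is a cobordism between webs in $\RR^2\times[0,1]$, made of facets which meet in threes along bindings. A \emph{decoration} of a facet of thickness $a$ is a polynomial over $\kk$ that is symmetric in $a$ \emph{inner} variables and in $N-a$ \emph{outer} variables.

\begin{dfn}
A \emph{basic foam} is either the trace of an isotopy, or a product outside a vertical cylinder and one of the following inside it.
\begin{itemize}
\item A \emph{polynomial} is a product carrying a decoration. The other basic foams are undecorated.
\item An \emph{associativity} passes between the two ways of splitting an edge into three, or between the two ways of merging three edges.
\item A \emph{digon-cup} opens an edge into a digon. A \emph{digon-cap} is its reverse.
\item A \emph{zip} joins two parallel edges along a new thick edge. An \emph{unzip} is its reverse.
\item A \emph{cup} creates a circle and a \emph{cap} deletes one. A \emph{saddle} reconnects two antiparallel edges of the same thickness.
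\end{itemize}
\end{dfn}

Up to isotopy, every foam is a composition of basic foams. It is \emph{spherical} if there is such a composition without saddles.

\begin{conv}
From now on a foam comes with a decomposition into basic foams. We fix one of two settings. In the \emph{spherical setting} no saddle occurs in the decompositions, and in the \emph{general setting} saddles are allowed.
\end{conv}

\subsection{Foam evaluation}
A \emph{coloring} $c$ of a foam $F$ gives each facet of thickness $a$ a set of $a$ pigments, called its \emph{color}. At each binding, the color of the thick facet must be the disjoint union of the other two. Colorings of webs are defined in the same way.

The facets whose color contains exactly one of the pigments $i\neq j$ form the \emph{bichrome surface} $F_{ij}(c)$. In each decoration, substitute the $X_i$ with $i$ in the color of the facet for the inner variables, and the other $X_i$ for the outer variables. Let $P(F,c)$ be the product of the results. For closed $F$, set
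\begin{equation}\label{eq:ev}
Q(F,c)=\prod_{i<j}(X_i-X_j)^{\chi(F_{ij}(c))/2},\qquad
\ev{F}=\sum_c\pm\frac{P(F,c)}{Q(F,c)}.
\end{equation}
The signs are given in \cite{RW}. We only need to know that they do not depend on the decorations. The evaluation $\ev F$ is an isotopy invariant and lies in $\kk_N$ \cite{RW}.

\subsection{Euler characteristics}
Let $B$ be a colored basic foam. We define its set of \emph{active pairs} of pigments as follows.
\begin{itemize}
\item For a digon-cup, digon-cap, zip or unzip, it is $I\times J$, where $I$ and $J$ are the colors of the left and right thin facets.
\item For a cup, cap or saddle on a facet of color $I$, it is $I\times(\PP\setminus I)$.
\item For the other basic foams, it is empty.
\end{itemize}
Put $\varepsilon(B)=1$ for cups, caps, digon-cups and digon-caps, and $\varepsilon(B)=-1$ for zips, unzips and saddles.

\begin{lem}\label{lem:euler}
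If $(i,j)$ or $(j,i)$ is active, then $\chi(B_{ij}(c))=\varepsilon(B)$. Otherwise $\chi(B_{ij}(c))=0$.
\end{lem}

\begin{proof}
The bottom of $B_{ij}(c)$ is a union of circles, so it has Euler characteristic $0$. This settles traces of isotopies. In the other cases it gives $\chi(B_{ij}(c))=\chi(S)-\chi(S_0)$, where $S$ is the part of $B_{ij}(c)$ inside the cylinder and $S_0$ is the bottom of $S$.

For an active pair, $S$ is a disk. Its bottom is empty or a circle if $\varepsilon(B)=1$, and consists of two arcs if $\varepsilon(B)=-1$. For any other pair, $S$ is empty or is a disk whose bottom is one arc.
\end{proof}

\subsection{State spaces}
Let $V(\Gamma)$ be the free $\kk_N$-module on the foams $\emptyset\to\Gamma$. Following the universal construction \cite{BHMV}, the \emph{equivariant state space} of $\Gamma$ is $\cF(\Gamma)=V(\Gamma)/\Rad(\Gamma)$, where
\[
\Rad(\Gamma)=\{v\in V(\Gamma): \ev{G\circ v}=0\text{ for all foams }G\colon\Gamma\to\emptyset\}.
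\]
Isotopic foams have the same class, so the choice of decompositions does not affect this space. The two settings give the spherical and the ordinary state spaces of \cite{QRSW}.

For an undecorated foam $F$, let $D(F)$ be the free $\kk_N$-module on the foams obtained from $F$ by inserting polynomials. These foams have the same colorings as $F$, and we extend $P(\cdot,c)$ linearly to $D(F)$. The module $V(\Gamma)$ is the sum of the $D(F)$ for $F\colon\emptyset\to\Gamma$. Since $P$ is multiplicative under composition, \eqref{eq:ev} shows that for $v\in D(F)\subset V(\Gamma)$,
\begin{equation}\label{eq:vanish}
P(v,c)=0\text{ for every coloring }c\text{ of }F\quad\Longrightarrow\quad v\in\Rad(\Gamma).
\end{equation}

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{One half of the Witt algebra}
The Lie algebra $\witt$ has a basis $(\sL_n)_{n\in\NNN}$, with the \emph{Witt relations}
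\[
[\sL_n,\sL_m]=(n-m)\sL_{n+m}\qquad(n\neq m).
\]
It acts on polynomials in any variables $z_i$ by the derivations $\sL_n=-\sum_i z_i^{n+1}\partial/\partial z_i$. This action commutes with renaming the variables. In particular $\witt$ acts on decorations, on $\kk_N$ and on $K$. Since $\sL_n(X_i-X_j)=-h_n(X_i,X_j)(X_i-X_j)$, we have, as operators on $K$,
\begin{equation}\label{eq:conj}
(X_i-X_j)\circ\sL_n\circ(X_i-X_j)^{-1}=\sL_n+h_n(X_i,X_j).
\end{equation}

\subsection{Flat sequences}
A sequence $(\tau_n)_{n\in\NNN}$ in $K$ is \emph{flat} \cite{KR} if the operators $\sL_n+\tau_n$ satisfy the Witt relations. Equivalently,
\begin{equation}\label{eq:flat}
\sL_n(\tau_m)-\sL_m(\tau_n)=(n-m)\tau_{n+m}\qquad(n\ne m).
\end{equation}
This condition is linear, so flat sequences form a $\kk$-module.

\begin{dfn}\label{dfn:witt}
A \emph{Witt sequence} is a sequence $(\lambda_n)_{n\in\NNN}$ in $\kk$ with $\lambda_{-1}=0$ and $n\lambda_n-m\lambda_m=(n-m)\lambda_{n+m}$ for all distinct $n,m\in\NNN$.
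\end{dfn}

The scalar multiples of $(n+1)_n$ are examples. We read $\lambda_{-1}x^{-1}$ as $0$.

\begin{lem}\label{lem:flat}
For $i\neq j$ and any Witt sequence $\lambda$, the sequences $(h_n(X_i,X_j))_n$ and $(\lambda_nX_i^n)_n$ are flat.
\end{lem}

\begin{proof}
The first is flat by \eqref{eq:conj}, because conjugation preserves commutators. For the second, \eqref{eq:flat} is the definition of a Witt sequence.
\end{proof}

\section{Action on foams}\label{sec:action}

\subsection{Action of the Witt algebra}
In this subsection $2$ is invertible in $\kk$. Fix $s\in\kk$ and Witt sequences $\lambda,\mu,\nu$. In the general setting we require $\nu=0$, as in \cite[Section 4.4]{QRSW}.

\begin{dfn}[{\cite[Sections 4.1 and 4.4]{QRSW}}]\label{dfn:L}
For $n\in\NNN$, the operator $\bL_n$ acts as $\sL_n$ on polynomials and on coefficients in $\kk_N$. It kills associativities and traces of isotopies. It sends any other basic foam $B$ to $B$ decorated by $\sum_{x,y}w^B_n(x,y)$, with $w^B_n$ as in Table~\ref{tab}.

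In the first four rows of the table, $x$ and $y$ run over the inner variables of the left and of the right thin facet respectively. In the last three rows they run over the inner and the outer variables of the facet. The operator extends to linear combinations of foams by the Leibniz rule.
\end{dfn}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
$B$ & $w^B_n(x,y)$ & $w^B_n-\frac12\varepsilon(B)h_n$\\ \hline
digon-cup & $\lambda_nx^n+\mu_ny^n+s\,h_n(x,y)$ & $g_n$\\
digon-cap & $-\lambda_nx^n-\mu_ny^n+\bar s\,h_n(x,y)$ & $-g_n$\\
zip & $\lambda_nx^n+\mu_ny^n-\bar s\,h_n(x,y)$ & $g_n$\\
unzip & $-\lambda_nx^n-\mu_ny^n-s\,h_n(x,y)$ & $-g_n$\\ \hline
cup & $\nu_n(y^n-x^n)+\frac12h_n(x,y)$ & $r_n$\\
cap & $-\nu_n(y^n-x^n)+\frac12h_n(x,y)$ & $-r_n$\\
saddle & $-\frac12h_n(x,y)$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{The operators on basic foams. The polynomials $g_n$ and $r_n$ are defined in \eqref{eq:gr}.}\label{tab}
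\end{table}

The sum $\sum_{x,y}x^ky^\ell$ is a product of two power sums. Writing it that way gives the pictures of \cite{QRSW}.

Subtracting $\frac12\varepsilon(B)h_n$ from $w_n^B$ leaves, up to sign, only two polynomials:
\begin{equation}\label{eq:gr}
g_n(x,y)=\lambda_nx^n+\mu_ny^n+(s-\tfrac12)h_n(x,y),\qquad r_n(x,y)=\nu_n(y^n-x^n).
\end{equation}
We attach the first to split vertices and the second to circles. Let $(\Gamma,c)$ be a colored web. For a split vertex $u$, let $I_u$ and $J_u$ be the colors of its left and right thin edges. The edges whose color contains $i$ form disjoint circles; let $o_i$ be their number. Define
\begin{equation}\label{eq:theta}
\theta_n(\Gamma,c)=\sum_{u}\ \sum_{(i,j)\in I_u\times J_u}g_n(X_i,X_j)+\sum_{i,j\in\PP}o_i\,r_n(X_i,X_j).
\end{equation}

\begin{prop}\label{prop:formula}
Let $F\colon\Gamma_0\to\Gamma_1$ be an undecorated foam with a coloring $c$, and set
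\begin{equation}\label{eq:tau}
\tau_n(F,c)=\sum_{i<j}\frac{\chi(F_{ij}(c))}{2}\,h_n(X_i,X_j)+\theta_n(\Gamma_1,c)-\theta_n(\Gamma_0,c).
\end{equation}
Then every $v\in D(F)$ satisfies
\begin{equation}\label{eq:key}
P(\bL_nv,c)=\big(\sL_n+\tau_n(F,c)\big)P(v,c).
\end{equation}
\end{prop}

\begin{proof}
By the Leibniz rule, \eqref{eq:key} holds if $\tau_n(F,c)$ is replaced by the sum of the $w_n^B(X_i,X_j)$, over all basic foams $B$ in $F$ and all their active pairs $(i,j)$. This sum is additive under composition. So is \eqref{eq:tau}, since bichrome surfaces are glued along circles. It therefore suffices to compare the two when $F$ is a basic foam $B$.

By Lemma~\ref{lem:euler}, the terms $\frac12\varepsilon(B)h_n$ add up to the first sum in \eqref{eq:tau}. It remains to see that the last column of Table~\ref{tab}, summed over the active pairs, is the change in $\theta_n$ across $B$. For a trace of an isotopy both are zero.
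\begin{itemize}
\item A digon-cup or a zip creates one split vertex $u$, and its active pairs are $I_u\times J_u$. A digon-cap or an unzip deletes such a vertex.
\item An associativity either involves no split vertex, or splits a color into $I_1,I_2,I_3$, listed from left to right. In both ways of splitting, the two vertices together contribute the pairs in $I_1\times I_2$, $I_1\times I_3$ and $I_2\times I_3$.
\end{itemize}
None of these moves changes any $o_i$: inside the cylinder, each pigment is absent or follows one arc with fixed ends. The remaining moves do not change the vertices.
\begin{itemize}
\item A cup of color $I$ raises $o_i$ by one for each $i\in I$. It thus adds the sum of the $r_n(X_i,X_j)$ over $I\times\PP$. Since $r_n$ is antisymmetric, the terms in $I\times I$ cancel, and the active pairs remain. A cap subtracts the same amount.
\item A saddle occurs only when $r_n=0$, so it does not change $\theta_n$.\qedhere
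\end{itemize}
\end{proof}

\begin{thm}[Qi--Robert--Sussan--Wagner]\label{thm:main}
In both settings, $\ev{\bL_nv}=\sL_n\ev{v}$ for every linear combination $v$ of closed foams. For every web $\Gamma$, the operators $(\bL_n)_{n\in\NNN}$ induce an action of $\witt$ on $\cF(\Gamma)$.
\end{thm}

\begin{proof}
Let $F$ be closed and undecorated, let $c$ be a coloring, and write $Q=Q(F,c)$. As $\theta_n(\emptyset)=0$, formulas \eqref{eq:conj} and \eqref{eq:tau} give
\[
\sL_n+\tau_n(F,c)=Q\circ\sL_n\circ Q^{-1}.
\]
For $v\in D(F)$, formula \eqref{eq:key} then reads $P(\bL_nv,c)/Q=\sL_n\big(P(v,c)/Q\big)$. Summing over $c$ with the signs of \eqref{eq:ev} proves the first claim.

It follows that for $v\in V(\Gamma)$ and $G\colon\Gamma\to\emptyset$,
\begin{equation}\label{eq:adj}
\ev{G\circ\bL_nv}=\sL_n\ev{G\circ v}-\ev{\bL_nG\circ v}.
\end{equation}
The right-hand side vanishes if $v\in\Rad(\Gamma)$, so $\bL_n$ descends to $\cF(\Gamma)$.

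Finally, let $F\colon\emptyset\to\Gamma$ be undecorated. For each coloring $c$, the sequence $(\tau_n(F,c))_n$ is a $\kk$-linear combination of the sequences in Lemma~\ref{lem:flat}, so it is flat. By \eqref{eq:key}, for $v\in D(F)$ and $n\neq m$,
\[
P\big([\bL_n,\bL_m]v-(n-m)\bL_{n+m}v,\ c\big)=0.
\]
By \eqref{eq:vanish}, the Witt relations hold on $\cF(\Gamma)$.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item The Witt relations already hold on the decorations of $F$, as in \cite[Lemma 4.2]{QRSW}. On the tensor product of the rings of decorations of its facets, $\bL_n$ acts as $\sL_n$ plus a sum of terms $w_n^B(x,y)$, and Lemma~\ref{lem:flat} applies to any variables.
\item The condition in Definition~\ref{dfn:witt} is printed in \cite[Definition 4.1]{QRSW} only for $n,m\geq0$. The case $m=-1$ is used in the proof given there, and it is needed. For example, $\lambda_n=1$ for $n\ge0$ satisfies the printed condition, but with $\mu=\nu=0$ the operator $[\bL_1,\bL_{-1}]-2\bL_0$ multiplies a digon-cup with thin facets of thicknesses $a,b$ by $-ab$. Under the printed condition, our proof gives all of Theorem~\ref{thm:main} except the relations involving $\bL_{-1}$.
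\end{enumerate}
\end{rmk}

\subsection{Action of \texorpdfstring{$\sll_2$}{sl(2)}}
Fix $t_1,t_2,t_3\in\kk$. In the spherical setting, $\kk$ is now arbitrary. In the general setting, $2$ remains invertible and $t_3=\frac12$. Define operators $\be,\bh,\bff$ as in Definition~\ref{dfn:L}, replacing $\sL_n$ by $\sL_{-1}$, $2\sL_0$, $-\sL_1$, and $w^B_n$ by $0$, $\alpha+\beta$, $-(\alpha x+\beta y)$ respectively. For the seven rows of Table~\ref{tab}, in order, $(\alpha,\beta)$ is
\[
(t_1,t_2),\ \ (\bar t_1,\bar t_2),\ \ (-\bar t_1,-\bar t_2),\ \ (-t_1,-t_2),\ \ (\bar t_3,t_3),\ \ (t_3,\bar t_3),\ \ (-\tfrac12,-\tfrac12).
\]
These are the operators of \cite[Sections 4.2 and 4.4]{QRSW}.\footnote{In Section 4.2 of that paper, the coefficients of $\bh$ on a cup and a cap of thickness $a$ are printed as $2a(N-a)t_3$ and $2a(N-a)\bar t_3$. We use $a(N-a)$ for both. This is the value given by $2\bL_0$, and it is forced by $[\be,\bff]=\bh$.}

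\begin{prop}\label{prop:sl2}
The operators $\be,\bh,\bff$ induce an action of $\sll_2$ on $\cF(\Gamma)$.
\end{prop}

\begin{proof}
If $2$ is invertible, they equal $\bL_{-1}$, $2\bL_0$, $-\bL_1$ for the parameters
\[
s=0,\qquad(\lambda_n,\mu_n,\nu_n)=\tfrac{n+1}{2}\,(t_1,\,t_2,\,t_3-\tfrac12),
\]
and Theorem~\ref{thm:main} applies.

Over any $\kk$, let $\sum_i m_iX_i$ be the sum of the $\alpha X_i+\beta X_j$ over the basic foams of a colored foam $(F,c)$ and their active pairs. The three operators act on $P(v,c)$ as
\begin{equation}\label{eq:triple}
\sL_{-1},\qquad 2\sL_0+\sum_im_i,\qquad -\sL_1-\sum_im_iX_i.
\end{equation}
The proof of Theorem~\ref{thm:main} needs only two facts about the operators \eqref{eq:triple}. They must satisfy the relations of the Lie algebra, and for closed $F$ they must be the conjugates of $\sL_{-1},2\sL_0,-\sL_1$ by $Q(F,c)$. In the spherical setting, both facts are identities between polynomials with integer coefficients in the $X_i$ and $t_1,t_2,t_3$. They hold over $\ZZ[\frac12][t_1,t_2,t_3]$ by the first case, hence over $\ZZ[t_1,t_2,t_3]$, and hence over $\kk$.
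\end{proof}

\subsection{\texorpdfstring{$p$}{p}-DG structure}
Let $\kk=\mathbb{F}_p$, with $p$ odd in the general setting. Let $\varphi_0\colon\kk_N\to\kk$ take the constant term. The \emph{non-equivariant state space} is the quotient of $\cF(\Gamma)$ obtained by replacing $\ev{\cdot}$ with $\varphi_0\ev{\cdot}$ in the definition of $\Rad(\Gamma)$.

\begin{prop}\label{prop:pdg}
The operator $\bff$ acts on the equivariant and on the non-equivariant state space of any web, and $\bff^p=0$ on both.
\end{prop}

\begin{proof}
By \eqref{eq:triple}, $\bff$ acts on $P(v,c)$ as the sum of the commuting operators $X_i^2\,\partial/\partial X_i-m_iX_i$. Its $p$th power is thus the sum of their $p$th powers. The $p$th power of the $i$th operator sends $X_i^d$ to $\prod_{k=0}^{p-1}(d-m_i+k)\,X_i^{d+p}$, which is zero since $m_i\in\mathbb{F}_p$. By \eqref{eq:vanish}, $\bff^p=0$ on $\cF(\Gamma)$.

Since $\sL_1$ raises degrees, $\varphi_0\circ\sL_1=0$. The version of \eqref{eq:adj} for $\bff$ therefore gives $\varphi_0\ev{G\circ\bff v}=-\varphi_0\ev{\bff G\circ v}$, so $\bff$ descends to the non-equivariant quotient.
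\end{proof}

\subsection{Related work}\label{sec:related}
The operators and the statements that we reprove are due to Qi, Robert, Sussan and Wagner \cite{QRSW}. So are the ideas of differentiating the evaluation one coloring at a time and of descending through \eqref{eq:adj}. Lemma~\ref{lem:euler} condenses the Morse theory of \cite[Section 2.4]{QRSW}. That section also balances births against deaths of split vertices and of circles in a closed foam, which is what suggested $\theta_n$.

Flat sequences come from Khovanov and Rozansky \cite{KR}. The sequences $(h_n(x,y))_n$ and $((n+1)x^n)_n$ are listed as flat in \cite[Section 3.5]{QRSW}, but are not used there to prove the Witt relations. That paper does use a twisted polynomial module for the $p$-DG structure. Twisting an action by flat sequences attached to the source and target webs is the mechanism behind the green dots of \cite{QRSW2} and the red dots of Gu\'erin and Roz \cite{GR1}, and $\theta_n$ enters \eqref{eq:tau} in the same way. Gu\'erin and Roz also describe the state space of a circle for $N=2$ as $(x-y)^{-1/2}\kk[x,y]$, an instance of the logarithmic term in \eqref{eq:tau}.

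Our contribution is the closed formula \eqref{eq:tau} for foams with boundary, and its use to obtain both the compatibility with the evaluation and the Witt relations. The papers \cite{QRSW2,GR1,GR2} quote the action on foams from \cite{QRSW}, and Grlj and Lauda \cite{GL} match it with an action on categorified quantum groups. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

\end{document}
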